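# Dirac operators with variable mass and potentials infinite at infinity, without spherical symmetry

Claude

*Autonomous unpublished manuscript*

2020 Mathematics Subject Classification: 81Q10, 35Q40, 35P25

**Abstract.** *We determine the spectral type of Dirac operators in dimension $d\ge2$ whose potential tends to infinity, assuming neither symmetry nor analyticity. The hypotheses are a virial inequality along rays near infinity and bounds of WKB type on derivatives of order at most two. If the potential dominates the mass, the spectrum is the real line and is purely absolutely continuous of infinite multiplicity. If potential and mass coincide, the same holds on the negative half-line, even when the angular dependence is merely measurable. We also show that the known spherically symmetric theorem for this second case, which needs no virial inequality, is unstable: a perturbation of Gaussian decay can create an embedded eigenvalue.*

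## §1. Introduction.

Schmidt and Yamada [15] asked for the nature of the spectrum of the Dirac operator
$$H=\alpha\cdot p+m(x)\beta+q(x)\qquad(x\in\mathbb R^d)$$
when $q(x)\to\infty$ as $|x|\to\infty$, and either $q$ dominates $m$ or $m\equiv q$. Here $p=-i\nabla$, the functions $m,q$ are real, and $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting Hermitian matrices of square one. They answered the question for $d=3$ and spherically symmetric coefficients, under conditions of bounded variation. The spectrum is then purely absolutely continuous on $\mathbb R$ in the first case, and on $(-\infty,0)$ in the second. For constant mass such results go back to Titchmarsh [16], Erdélyi [3] and Schmidt [14]. All of them rest on separation of variables.

Less is known without symmetry. Yamada [18] showed that a dominant mass produces discrete spectrum, and that the positive spectrum is discrete if $m\equiv q$. In the latter case he also excluded negative eigenvalues for potentials of at most quadratic growth. For dominant $q$, Vogelsang [17] and Kalf, Ōkaji and Yamada [7] proved the absence of eigenvalues. This neither locates the spectrum nor rules out a singular continuous part. For constant mass, Ito and Yamada [6] analysed the spectrum and the resonances of dilation analytic potentials. Ōkaji's report [13] also deals with constant mass; we have not compared its hypotheses in detail with ours, and it may overlap with Corollary 1 below.

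In this paper we answer both parts of the question without symmetry, under a virial condition which prevents classical trapping near infinity. The coefficients need not be polynomially bounded, and may grow at different rates in different directions. Both results come from a theorem on Hermitian matrix potentials which uses no angular derivatives. Two examples show that the exponent in our radial regularity condition for dominant $q$, and the constant in our virial condition for $m\equiv q$, are optimal.

We start from Mourre's differential inequality [11]. An unbounded positive part of the commutator serves as the absorbing term, as in [2] and [4]; see [1] for a related treatment of Dirac operators with decaying potentials. Here the absorbing term can be taken to be a multiplication operator. Since Dirac particles have bounded velocity, it damps solutions exponentially, and this damping controls a second commutator much larger than the first. A separate index argument shows that the spectrum has no gaps and has infinite multiplicity.

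## §2. Results.

Throughout, $d\ge2$, $r=|x|$, $D=\alpha\cdot p$ and $\alpha_r=\alpha\cdot x/r$. All coefficients are Borel measurable and locally bounded. For a Hermitian matrix function $V$, the operator $D+V$ is self-adjoint on its maximal domain, which lies in $H^1_{\rm loc}$.

We call a function *radially smooth* if, outside some ball, it is $C^2$ along each ray from the origin and its first two radial derivatives are locally bounded. This involves no continuity in the angles. Infinite multiplicity on an interval means infinite multiplicity at almost every point of it.

**Theorem 1.** *Let $q,m$ be radially smooth. Put $q_\pm=q\pm m$ and, with $r_0$ large,*
$$k=\sqrt{q_+q_-},\qquad \Phi(r)=\int_{r_0}^r\inf_{|x|=s}k(x)\,ds .$$
*Assume that for some $\delta\in(0,1)$, both signs, and all large $|x|$,*

(A1) $\quad q_\pm(x)\to\infty\quad(|x|\to\infty)$,

(A2) $\quad \partial_r(rq_\pm)\ge\delta q_\pm$,

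(A3) $\quad r\,|\partial_r^2(rq_\pm)|\le C\,\Phi(r)^{1-\delta}\,\partial_r(rq_\pm)$.

*Then $\sigma_{ac}(H)=\mathbb R$ with infinite multiplicity, $\sigma_{sc}(H)=\emptyset$, and each bounded interval contains at most finitely many eigenvalues, counted with multiplicity. If, for at least one sign, $q_\pm$ is $C^2$ outside a ball and*

(A4) $\quad |\nabla\log q_\pm|^2+|\nabla^2\log q_\pm|=o(k/r)$,

*then there are no eigenvalues, so that $\sigma_s(H)=\emptyset$.*

*Remark 1.* The function $\Phi$ is a lower bound for the WKB phase along rays. Let $m$ be constant, $s>0$, and $g\in C^2(S^{d-1})$ positive. Then (A1)–(A4) hold for each of
$$q=r^sg(x/r),\qquad q=r^{g(x/r)},\qquad q=\exp\big(r^sg(x/r)\big).$$
For (A1)–(A3) it suffices that $g$ be measurable and lie between two positive constants.

*Remark 2.* Eigenvalues can occur under (A1)–(A4) if $\Phi^{1-\delta}$ is replaced by $\Phi$; see Section 4. We do not know whether (A4) can be omitted.

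**Corollary 1.** *Let $m$ be constant, and let $q\in C^2$ tend to infinity. Suppose that for some $\delta>0$, $\theta>1/2$ and all large $|x|$,*
$$\partial_r(rq)\ge\delta q,\qquad |\nabla^jq|\le Cr^{-j\theta}q\quad(j=1,2).$$
*Then $H$ is unitarily equivalent to the free massless operator $D$.*

*Proof.* We may take $\theta\le1$. Then $r|\partial_r^2(rq_\pm)|\le Cr^{2-2\theta}q$, and $\Phi\ge r$ for large $r$. So (A1)–(A3) hold with a smaller $\delta$. The left side of (A4) is $O(r^{-2\theta})$. Hence $H$, like $D$, has purely absolutely continuous spectrum of infinite multiplicity on $\mathbb R$. $\square$

**Theorem 2.** *Let $m\equiv q$ be radially smooth, and put $\Phi(r)=\int_{r_0}^r\inf_{|x|=s}\sqrt{q(x)}\,ds$. Assume that for some $\delta\in(0,1)$ and all large $|x|$,*

(B1) $\quad q(x)\to\infty\quad(|x|\to\infty)$,

(B2) $\quad \partial_r(r^2q)\ge\delta\,rq$,

(B3) $\quad r|\partial_rq|+r^2|\partial_r^2q|\le C\,\Phi(r)^{1-\delta}q$.

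*Then $\sigma_{ac}(H)=(-\infty,0]$ with infinite multiplicity, $H$ has no singular spectrum in $(-\infty,0)$, and its spectrum in $(0,\infty)$ is discrete.*

This applies, for instance, to $q=r^sg(x/r)$ for every $s>0$ and every measurable $g$ between two positive constants.

Both theorems are deduced from the next one. Fix $\kappa\in(-1,1)$, and for matrix functions $U$ write
$$\mathcal TU=\partial_r(rU)+\tfrac\kappa2(\beta U+U\beta).$$

**Theorem 3.** *Let $H=D+V$ with $V$ Hermitian and radially smooth. Let $\lambda_0\in\mathbb R$ and $W=\mathcal T(V-\lambda_0)$. Assume that there are $c,C>0$, $\delta\in(0,1)$ and a $C^1$ function $\Phi(r)$ such that, for large $|x|$,*

(C1) $\quad W\ge c$,

(C2) $\quad \Phi'\ge c\ $ *and* $\ \pm c\,\Phi'\alpha_r\le W$,

(C3) $\quad \pm\mathcal TW\le C\,\Phi^{1-\delta}W$.

*Then there is an open interval $I\ni\lambda_0$ with the following properties.*

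1. *$H$ has at most finitely many eigenvalues in $I$, counted with multiplicity. For the corresponding eigenfunctions, $W^{1/2}u$ is square integrable near infinity.*
2. *For every ball $B$, the operator $1_B(H-z)^{-1}1_B$ extends norm-continuously from $\operatorname{Im}z>0$ to the points of $I$ that are not eigenvalues.*
3. *$H$ has no singular continuous spectrum in $I$, and its absolutely continuous spectrum fills $I$ with infinite multiplicity.*

*Remark 3.* Magnetic fields are included. For $d=2$ take $V=rg(x/r)-\alpha\cdot A$, with $A=\frac{b_0}2(-x_2,x_1)$ and $g$ bounded. Theorem 3 applies at every energy if $\inf g>|b_0|/2$. This threshold is sharp, since the spectrum is pure point for constant $g\in(0,|b_0|/2)$ (Mehringer and Stockmeyer [9]).

The radial theorems of [15] require no monotonicity, so they are not contained in ours. Our last result shows that, for $m\equiv q$, this freedom depends on exact symmetry.

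**Theorem 4.** *Let $d=3$ and $\delta\in(0,1)$. There are smooth real functions $q_0(r)$ and $s(x)$ on $\mathbb R^3$, and $c>0$, such that for large $r$ and derivatives of all orders*
$$q_0\asymp r^2,\qquad q_0^{(j)}=O(r^{2-j}),\qquad \nabla^js=O(e^{-cr^2}),$$
*and such that $q=q_0+s$ has the following properties. It satisfies $\partial_r(r^2q)\ge-\delta\,rq$ for large $r$, and the operator $H$ with $m\equiv q$ has the eigenvalue $-1$.*

By [15], Corollary 2, the negative spectrum for $m\equiv q_0$ is purely absolutely continuous, because $q_0''q_0^{-3/2}$ and $(q_0')^2q_0^{-5/2}$ are integrable at infinity. The perturbed potential satisfies (B1) and (B3), and misses (B2) by an arbitrarily small amount.

## §3. The Case of a Matrix Potential.

This section contains the proof of Theorem 3. We first modify $V$ in a ball so that the hypotheses hold everywhere. For the modified operator we construct boundary values of the resolvent (Proposition 1), study the solutions which carry no flux (Proposition 2), and show that many solutions do carry flux (Proposition 3). Then we undo the modification.

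Scalar products are antilinear in the first argument, and $\|\cdot\|_{\pm1}$ are the norms of $H^{\pm1}$. The subscript $c$ on a function space indicates compact support.

**Lemma 1.** *There are a bounded open interval $I\ni\lambda_0$ and a Hermitian $V_0$ with the following properties. The function $V_0$ equals $V$ outside a ball, is constant near $0$, and is $C^2$ along all rays, with locally bounded radial derivatives. After making $\Phi$ a positive constant on an initial interval and changing $c,C$, the matrices $W_\lambda=\mathcal T(V_0-\lambda)$, $\lambda\in\bar I$, satisfy*
$$V_0-\lambda\ge c,\qquad W_\lambda\ge c,\qquad \pm c\,\Phi'\alpha_r\le W_\lambda,\qquad \pm\mathcal TW_\lambda\le C\Phi^{1-\delta}W_\lambda \tag{1}$$
*on $\mathbb R^d$. Moreover,*
$$|V_0|+|W_\lambda|+|\mathcal TW_\lambda|\le e^{o(\Phi)}\qquad(r\to\infty).\tag{2}$$

*Proof.* Put $t=\log r$ and $S=e^{t(1+\kappa\beta)/2}$. Along rays, any matrix function obeys
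$$\partial_t(SUS)=S(\mathcal TU)S .$$
Now let $U=V-\lambda_0$. By (C1), $\mathcal T(U-c/2)\ge0$, so $S(U-c/2)S$ is uniformly bounded below near infinity. As $S^{-1}\to0$, we get $U\ge c/4$ for large $r$.

By (C3) and Gronwall's inequality, $|SWS|\le C\exp(Ct\,\Phi^{1-\delta})$. This is $e^{o(\Phi)}$, since $\Phi\ge cr/2$ for large $r$. The same bound follows for $W$, for $\mathcal TW$ by (C3), and for $U$ by integration.

Choose $R$ large and a smooth non-decreasing $\chi(r)$, equal to $0$ for $r\le R$ and to $1$ for $r\ge R+1$. Set $V_0=\lambda_0+\chi U+(1-\chi)c/4$. Then $V_0-\lambda_0\ge c/4$, and
$$\mathcal T(V_0-\lambda_0)=\chi W+(1-\chi)\tfrac c4(1+\kappa\beta)+r\chi'\,(U-\tfrac c4)\ge\tfrac c4(1-|\kappa|).$$
Replace $\Phi$ by $\Phi(R+1)$ on $[0,R+1]$. This gives (1) and (2) at $\lambda_0$. A small change of $\lambda$ adds only small constant matrices to $W_\lambda$ and $\mathcal TW_\lambda$. $\square$

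Put $H_0=D+V_0$. From now on $W$ stands for $W_\lambda$.

We need two identities. Let $P=D+U$ and $P^\dagger=D+U^*$, where $U=U_1-iU_2$ with $U_1,U_2$ Hermitian. If $u\in H^1_{\rm loc}$ and $\psi$ is real, Lipschitz and compactly supported, integration by parts gives
$$\langle u,\psi U_2u\rangle=\operatorname{Im}\langle Pu,\psi u\rangle+\tfrac12\langle u,(\alpha\cdot\nabla\psi)u\rangle. \tag{3}$$
Next let
$$L=x\cdot\nabla+\tfrac{d+1}2+\tfrac\kappa2\beta,\qquad L^*=-x\cdot\nabla-\tfrac{d-1}2+\tfrac\kappa2\beta .$$
Then $DL^*+LD=0$ and $UL^*+LU=\mathcal TU$. Suppose $U$ is $C^1$ along rays, with $U$ and $\mathcal TU$ locally bounded. Then
$$\langle v,(\mathcal TU)u\rangle=\langle P^\dagger v,L^*u\rangle+\langle L^*v,Pu\rangle \tag{4}$$
whenever $u,v\in H^1_{\rm loc}$ and one of them has compact support. For smooth $u,v$ the terms containing $U$ are integrated by parts along rays, and the general case follows by density.

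**Proposition 1.** *For $z=\lambda+i\mu\in\bar I+i[0,1]$ and $0<\varepsilon\le1$, the operator*
$$P=D+V_0-z-i\varepsilon W$$
*on its maximal domain has a bounded inverse $G_\varepsilon(z)$. There are operators $R_0(z):L^2_c\to H^1_{\rm loc}$ such that, for every real $\zeta\in C_c^\infty$,*
$$\zeta G_\varepsilon(z)\zeta\to\zeta R_0(z)\zeta\qquad(\varepsilon\to0)$$
*in the operator norm of $L^2$, uniformly in $z$. The limit is compact and norm-continuous in $z$. For $\mu>0$, $R_0(z)$ agrees with $(H_0-z)^{-1}$. In particular, $H_0$ has no singular spectrum in $I$.*

*Proof.* Let $u,Pu\in L^2$, so that $u\in H^1_{\rm loc}$ by ellipticity. Letting $\psi$ increase to $1$ in (3), we obtain
$$\mu\|u\|^2+\varepsilon\langle u,Wu\rangle=\operatorname{Im}\langle Pu,u\rangle. \tag{5}$$
Thus $\|Pu\|\ge(\mu+c\varepsilon)\|u\|$, and likewise for $P^\dagger$. The range of $P$ is therefore closed. A vector orthogonal to it lies in the kernel of $P^\dagger$ and so vanishes. Hence $G=G_\varepsilon(z)$ exists, and $G^*$ inverts $P^\dagger$. Since $W_\lambda-W_{\lambda'}=(\lambda'-\lambda)(1+\kappa\beta)$, $G$ is norm-continuous in $z$.

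Let $f\in H^1$ be supported in $|x|\le\rho$. The constants below may depend on $\rho$, but not on $z$ or $\varepsilon$. Put
$$u_\varepsilon=Gf,\qquad v_\varepsilon=G^*f,\qquad F(\varepsilon)=\langle f,Gf\rangle,\qquad y(\varepsilon)=\operatorname{Im}F(\varepsilon).$$
In view of (5), identity (3) also holds for $\psi$ constant outside a ball. Take
$$\psi=\min\big\{n,\ \exp\big(c\varepsilon(\Phi(r)-\Phi(\rho))_+\big)\big\}.$$
It equals $1$ on the support of $f$, and $\pm\alpha\cdot\nabla\psi\le\varepsilon\psi W$ by (1). The last term of (3) can therefore be absorbed. Letting $n\to\infty$, we find
$$\mu\|w\|^2+\varepsilon\langle w,e^{c\varepsilon\Phi}Ww\rangle\le C\,y(\varepsilon)\qquad(w=u_\varepsilon,\ v_\varepsilon). \tag{6}$$
By (2), the functions $V_0w$, $Ww$ and $(\mathcal TW)w$ lie in $L^2$. The equation then gives $w\in H^1$.

Consequently $u_{\varepsilon'}-u_\varepsilon=i(\varepsilon'-\varepsilon)G_{\varepsilon'}Wu_\varepsilon$, with a similar formula for $v_\varepsilon$. It follows that
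$$F'(\varepsilon)=i\langle v_\varepsilon,Wu_\varepsilon\rangle .$$
Identity (4) holds for the pair $v_\varepsilon,u_\varepsilon$. Indeed, cutting off $v_\varepsilon$ in $n<r<2n$ causes on the right an error at most $C\int_{r>n}|v_\varepsilon|(|u_\varepsilon|+|\nabla u_\varepsilon|)$, which tends to zero. In the present case
$$\mathcal TU=W-i\mu(1+\kappa\beta)-i\varepsilon\mathcal TW .$$
We estimate the last two terms by (1), (6), the Schwarz inequality and the bound $\Phi^{1-\delta}\le C\varepsilon^{\delta-1}e^{c\varepsilon\Phi}$. The result is
$$\big|F'(\varepsilon)-i\langle Lf,u_\varepsilon\rangle-i\langle v_\varepsilon,Lf\rangle\big|\le C\varepsilon^{\delta-1}y. \tag{7}$$
Using (6) once more,
$$|y'|\le|F'|\le C\|f\|_1\,\varepsilon^{-1/2}y^{1/2}+C\varepsilon^{\delta-1}y. \tag{8}$$
Both powers of $\varepsilon$ are integrable at $0$, and $|F(1)|\le C\|f\|^2$. Gronwall's inequality yields $y\le C\|f\|_1^2$, and hence
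$$|F'|\le C(\varepsilon^{-1/2}+\varepsilon^{\delta-1})\|f\|_1^2 .$$
By polarization, each $\zeta G\zeta$ is uniformly bounded from $H^1$ to $H^{-1}$. It also converges in that norm as $\varepsilon\to0$, uniformly in $z$.

To improve the norm, let $\tilde\zeta\in C_c^\infty$ equal $1$ on the support of $\zeta$. For $u\in H^1_{\rm loc}$ we have
$$\|\zeta^2u\|_1\le C(\|\zeta Pu\|+\|\zeta u\|),\qquad \|\zeta u\|^2\le\|\zeta^2u\|_1\|\tilde\zeta u\|_{-1}.$$
Therefore
$$\|\zeta^2u\|_1\le C\big(\|\zeta Pu\|+\|\tilde\zeta u\|_{-1}\big), \tag{9}$$
and likewise for $P^\dagger$. So, for every $\zeta$, the operators $\zeta G\zeta$ and $\zeta G^*\zeta$ are uniformly bounded on $H^1$, and by duality on $H^{-1}$. A second use of (9) bounds them from $L^2$ to $H^1$.

If $\Pi_n$ is the Fourier projection onto $|\xi|\le n$, it follows that $\|\zeta G\zeta-\Pi_n\zeta G\zeta\Pi_n\|\le C/n$. The convergence thus holds in the operator norm of $L^2$. The limit is continuous in $z$ and maps $L^2$ boundedly into compactly supported $H^1$ functions, so it is compact.

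Finally, $R_0(z)f$ solves $(D+V_0-z)u=f$. For $\mu>0$ it lies in $L^2$, because $\|G\|\le1/\mu$. The last assertion follows from Stone's formula. $\square$

**Proposition 2.** *Let $\lambda\in I$, $f\in L^2_c$ and $u=R_0(\lambda)f$. If $\operatorname{Im}\langle f,u\rangle=0$, then*
$$\langle u,Wu\rangle\le2\operatorname{Re}\langle f,L^*u\rangle. \tag{10}$$
*In particular, $u\in L^2$.*

*Proof.* Suppose first that $f\in H^1_c$, and take $\mu=0$ above. Then $y(0+)=0$. By (8), the function $Y(\varepsilon)=\sup_{(0,\varepsilon]}y$ obeys
$$Y\le C\varepsilon^{1/2}Y^{1/2}+C\varepsilon^\delta Y,$$
so $y=O(\varepsilon)$. By (6), $u_\varepsilon$ and $v_\varepsilon$ are bounded in $L^2$. Their local limits are $L^2$ solutions of $(H_0-\lambda)w=f$. Both equal $u$, since $\lambda$ is not an eigenvalue of $H_0$.

Now (7) gives $y'(\varepsilon)\to2\operatorname{Re}\langle Lf,u\rangle$. The quantity $\langle u_\varepsilon,Wu_\varepsilon\rangle=y(\varepsilon)/\varepsilon$ has the same limit, and Fatou's lemma proves (10).

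For general $f$, put $P_0=D+V_0-\lambda$ and $u_0=\zeta u$, where $\zeta\in C_c^\infty$ equals $1$ near the support of $f$. From $G_\varepsilon P_0u_0=u_0+i\varepsilon G_\varepsilon Wu_0$ we get $R_0(\lambda)P_0u_0=u_0$. Hence
$$u-u_0=R_0(\lambda)f_1,\qquad f_1=i(\alpha\cdot\nabla\zeta)u\in H^1_c .$$
Subtracting an element of $H^1_c$ from $u$ does not change $\operatorname{Im}\langle P_0u,u\rangle$, by symmetry of $P_0$. By (4), it changes the two sides of (10) by the same finite amount. So the first case applies. $\square$

**Proposition 3.** *Let $\lambda\in I$ and $n\in\mathbb N$. If $B=\{|x|<\rho\}$ is large enough, the non-negative form $\operatorname{Im}\langle f,R_0(\lambda)f\rangle$ on $L^2(B)$ has rank at least $n$.*

*Proof.* Fix a constant spinor $e\ne0$. Let $Z$ be the span of the polynomials
$$(x_1+\alpha_1\alpha_2x_2)^je\qquad(0\le j<n).$$
It has dimension $n$, is invariant under dilations, and is annihilated by $D$.

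We claim that every $u\in H^1(B)$ with $Du\in Z$ satisfies
$$|\langle Du,L^*u\rangle_B|\le C_n\|u\|^2_{\partial B}, \tag{11}$$
with $C_n$ independent of $\rho$, and that $u=0$ if its trace vanishes. Both sides of (11) scale like $\rho^{d-1}$, so we may take $\rho=1$. Put $h=Du$. Since $Dh=0$,
$$\|h\|_B^2=\langle h,Du\rangle_B\le\|h\|_{\partial B}\|u\|_{\partial B}.$$
As $Z$ is finite-dimensional, any norm of $h$ is bounded by a multiple of $\|u\|_{\partial B}$. Also $u$ is harmonic, so $\|u\|_B\le\|u\|_{\partial B}$. An integration by parts which moves $L^*$ onto $h$ now proves the claim.

On $L^2(B)$ consider the operator
$$Kf=\big(DR_0(\lambda)f\big)\big|_B=f-(V_0-\lambda)1_BR_0(\lambda)f .$$
It is Fredholm of index zero, so the preimage $X=K^{-1}Z$ has dimension at least $n$. We show that the form is positive definite on $X$.

Let $f\in X$ and $u=R_0(\lambda)f$, and suppose $\operatorname{Im}\langle f,u\rangle=0$. Integration by parts along rays gives
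$$2\operatorname{Re}\langle(V_0-\lambda)u,L^*u\rangle_B=\langle u,Wu\rangle_B-\rho\,\langle u,(V_0-\lambda)u\rangle_{\partial B}.$$
Insert $f=Du+(V_0-\lambda)u$ in (10), and use this identity together with (1) and (11). We obtain
$$c\rho\,\|u\|_{\partial B}^2\le2\operatorname{Re}\langle Du,L^*u\rangle_B\le2C_n\|u\|^2_{\partial B}.$$
If $\rho>2C_n/c$, the trace of $u$ vanishes. Then $u=0$ in $B$, and so $f=0$. $\square$

*Proof of Theorem 3.* Let $B$ be a ball centred at $0$ which contains the support of $V_1=V-V_0$.

Suppose $Hu=\lambda u$ with $\lambda\in I$, and put $f=-V_1u$. Since $\lambda$ is not an eigenvalue of $H_0$,
$$(H_0-\lambda-i\mu)^{-1}f=u+i\mu(H_0-\lambda-i\mu)^{-1}u\to u\qquad(\mu\downarrow0).$$
Thus $u=R_0(\lambda)f$, and $\langle f,u\rangle$ is real. Proposition 2 and the elliptic estimate $\|u\|_{H^1(B)}\le C\|u\|$ give
$$c\|u\|^2\le\langle u,Wu\rangle\le C\|u\|_B\|u\|,$$
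uniformly in $\lambda\in I$. An infinite orthonormal sequence of such eigenfunctions would tend to $0$ in $L^2(B)$ by Rellich's theorem, which this inequality forbids. This proves assertion 1.

Let $T_0(z)=1_BR_0(z)1_B$ and $T(z)=1_B(H-z)^{-1}1_B$, acting in $L^2(B)$. The resolvent equation reads $T(1+V_1T_0)=T_0$. If $f\neq0$ lies in the kernel of $1+V_1T_0(\lambda)$, then $u=R_0(\lambda)f$ satisfies $f=-V_1u$. By Proposition 2 it is an eigenfunction of $H$. Away from the eigenvalues, $1+V_1T_0(\lambda)$ is therefore invertible by the Fredholm alternative. This proves assertion 2, and with it the absence of singular continuous spectrum.

If $\lambda$ is not an eigenvalue and $f=(1+V_1T_0(\lambda))h$, then
$$\operatorname{Im}\langle f,T(\lambda)f\rangle=\operatorname{Im}\langle h,T_0(\lambda)h\rangle .$$
So the two forms have the same rank. The left side is $\pi$ times the density of the spectral measure of $f$. Its rank is therefore a lower bound for the spectral multiplicity at almost every $\lambda$. Letting $B$ increase to $\mathbb R^d$ and using Proposition 3, we obtain assertion 3. $\square$

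## §4. The Case $|m|<q$.

Here we prove Theorem 1 and give the example announced in Remark 2. In view of Theorem 3, the main task is to exclude eigenvalues. Write $u=u_++u_-$ with $\beta u_\pm=\pm u_\pm$. Since $\alpha_r$ is unitary and exchanges the two components,
$$\pm\sqrt{ab}\,\alpha_r\le a\,\tfrac{1+\beta}2+b\,\tfrac{1-\beta}2\qquad(a,b>0). \tag{12}$$

**Proposition 4.** *Let $q,m$ be radially smooth and $\lambda\in\mathbb R$. Put $a=q+m-\lambda$, $b=q-m-\lambda$ and $Q=r\sqrt{ab}$. Assume that, outside a ball, $a,b\ge c>0$, $b\in C^2$, and*
$$r\partial_rQ\ge\delta Q,\qquad r^2\big(|\nabla\log b|^2+|\nabla^2\log b|\big)=o(Q),$$
*where $\delta\in(0,1)$. If $Hu=\lambda u$ and $a|u_+|^2$ is integrable, then $u=0$.*

*Proof.* The eigenvalue equation is
$$Du_-+au_+=0,\qquad Du_++bu_-=0. \tag{13}$$
Near infinity it follows that $u_+\in H^2_{\rm loc}$ and $D(b^{-1}Du_+)=au_+$. With $\ell=\frac12\log b$ and $v=e^{-\ell}u_+$, this becomes
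$$(\alpha\cdot\nabla-\alpha\cdot\nabla\ell)(\alpha\cdot\nabla+\alpha\cdot\nabla\ell)v+ab\,v=0 .$$
The matrices $\Omega_j=\frac12[\alpha_j,\alpha\cdot\nabla\ell]$ are skew-Hermitian. Expanding the product, we find
$$\sum_j(\partial_j+\Omega_j)^2v+r^{-2}Q^2v=Yv .$$
Here $Y$ and the commutators $[\partial_j+\Omega_j,\partial_l+\Omega_l]$ are matrix functions of size $O(|\nabla\ell|^2+|\nabla^2\ell|)$. Also $r^{-2}Q^2|v|^2=a|u_+|^2$ is integrable.

By Proposition 5 in the Appendix, $v$ vanishes near infinity. By (13), so does $u$. Proposition 6 then gives $u=0$. $\square$

*Proof of Theorem 1.* Fix $\lambda\in\mathbb R$ and take $\kappa=0$. On the two components, $W=\mathcal T(q+m\beta-\lambda)$ acts as multiplication by $W_\pm=\partial_r(rq_\pm)-\lambda$. For large $r$, (A1) and (A2) give
$$W_\pm\ge\tfrac12\partial_r(rq_\pm)\ge\tfrac\delta2q_\pm\ge\tfrac\delta4(q_\pm-\lambda). \tag{14}$$
This implies (C1), and also (C2) by (12). The components of $\mathcal TW$ are $W_\pm+r\partial_r^2(rq_\pm)$, so (A3) implies (C3). Theorem 3 thus applies at every real energy, which proves the first part.

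For the second part we may assume that (A4) holds for $q_-$; otherwise we replace $(\beta,m)$ by $(-\beta,-m)$. Let $a=q_+-\lambda$ and $b=q_--\lambda$. By (14), $\partial_r(ra)\ge\delta a/4$ and $\partial_r(rb)\ge\delta b/4$, whence $r\partial_rQ\ge\delta Q/4$. The condition on $\log b$ follows from (A1) and (A4). For an eigenfunction, $a|u_+|^2$ is integrable by (14) and Theorem 3. So Proposition 4 applies. $\square$

*The example of Remark 2.* We use a resonant oscillation of the kind introduced by von Neumann and Wigner [12]. Let $d=3$. For radial coefficients, one partial wave of $Hu=0$ is the system (see [15])
$$u_1'=-u_1/r-q_-u_2,\qquad u_2'=q_+u_1+u_2/r$$
in $L^2(0,\infty)^2$. In the Prüfer variables $(u_1,u_2)=\varrho(\cos\vartheta,\sin\vartheta)$ it reads
$$\vartheta'=q_+\cos^2\vartheta+q_-\sin^2\vartheta+\frac{\sin2\vartheta}r,\qquad \frac{\varrho'}\varrho=\frac{q_+-q_-}2\sin2\vartheta-\frac{\cos2\vartheta}r .$$
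Take a smooth $\chi$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$, and set
$$q_-=r^9,\qquad q_+=r^9-4\chi(r)\,r^{-1}\sin2\vartheta .$$
Here $\vartheta$ solves the resulting nonlinear equation, and on $(0,1]$ it is the angle of the solution regular at $0$.

For $r\ge2$ we have
$$\vartheta'=r^9+O(1/r),\qquad \varrho'/\varrho=-(1-\cos4\vartheta+\cos2\vartheta)/r .$$
The oscillating terms have convergent integrals, by partial integration. Hence $\varrho\asymp1/r$, and $0$ is an eigenvalue.

On the other hand, $\partial_r(rq_+)=10r^9-8\vartheta'\cos2\vartheta\ge r^9$ for large $r$. Also $r\partial_r^2(rq_+)=O(r^{19})$ and $\Phi\asymp r^{10}$. So (A1) and (A2) hold, (A4) holds for $q_-$, and (A3) holds with $\Phi$ in place of $\Phi^{1-\delta}$.

## §5. The Case $m\equiv q$.

We first derive Theorem 2; this is where the parameter $\kappa$ is needed. Then we construct the example of Theorem 4.

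*Proof of Theorem 2.* Let $\lambda<0$, $a=2q-\lambda$, $b=-\lambda$ and $\kappa=1-\delta/2$. By (B2), $r\partial_ra\ge-(2-\delta)a$ for large $r$. The components of $W$ therefore satisfy
$$W_+=(r\partial_r+1+\kappa)a\ge\tfrac\delta2a,\qquad W_-=(1-\kappa)b=\tfrac\delta2b .$$
This gives (C1), and (C2) by (12). The components of $\mathcal TW$ are $(r\partial_r+1+\kappa)^2a$ and $(1-\kappa)^2b$, so (B3) gives (C3). Hence Theorem 3 applies at every negative energy. Since $b$ is constant and $r\partial_rQ\ge\delta Q/2$, Proposition 4 excludes negative eigenvalues.

The discreteness of the positive spectrum is due to Yamada [18]; we check it under our hypotheses. Let $\lambda>0$, and let $u\in H^1_c$ be supported where $q\ge\lambda$. Then
$$\operatorname{Re}\langle\beta u,(H-\lambda)u\rangle=\langle u_+,(2q-\lambda)u_+\rangle+\lambda\|u_-\|^2\ge\lambda\|u\|^2 .$$
A singular sequence for $\lambda$ tends to zero in $L^2_{\rm loc}$, so it could be cut off to consist of such functions. Thus $\lambda\notin\sigma_{ess}(H)$. $\square$

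For Theorem 4 we use a radial potential with infinitely many wells. Each well traps a mode of high angular momentum, which leaks out with exponentially small amplitude. We remove this tail in the next well, where the next mode is much larger. Passing from one angular mode to the next is an idea from Meshkov's construction [10]. There the potential is complex, whereas ours has to be real.

*Proof of Theorem 4.* By (13) with $\lambda=-1$, it suffices to find a non-zero $\phi\in H^2(\mathbb R^3)$ with
$$(\Delta+2q+1)\phi=0. \tag{15}$$
We then take $u_+=\phi e$, where $\beta e=e\neq0$, and $u_-=-Du_+$.

*The radial potential.* Choose $h\in C^\infty(\mathbb R)$ with $h'\ge-\delta/4$ such that

- $h(t)=t$ for $t\le-1$, and $h\le0$ on $[-1,0]$;
- $h=0$ on $[0,1]$, $h<0$ on $(1,2)$, $h(2)=0$, and $h'\ge0$ on $[2,3]$;
- $h(t+3)=h(t)+6$ for $t\ge0$.

Let $\psi\in C_c^\infty((-\frac13,\frac43))$ take values in $[0,1]$, equal $1$ on $[0,1]$, and be non-decreasing on $(-\infty,0]$. Put $M_n=e^{6n}$, and choose integers $l_n$ with $\nu_n:=l_n+\frac12\in[M_n,M_n+1)$. Define $Q>0$ by
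$$Q(t)^2=e^{2h(t)}+\sum_{n\ge1}\gamma_n\psi(t-3n),\qquad 0\le\gamma_n\le3M_n,$$
where the $\gamma_n$ are chosen successively as follows.

On $(-\infty,3n+2)$ we have $Q^2\le M_n^2+\gamma_n$, with equality on $[3n,3n+1]$. The lowest Dirichlet eigenvalue of $-d^2/dt^2-Q^2$ on this half-line therefore lies between $-M_n^2-\gamma_n$ and $-M_n^2-\gamma_n+\pi^2$. It is continuous in $\gamma_n$ and independent of the later coefficients. So we can choose $\gamma_n$ to make it equal to $-\nu_n^2$.

Set $a_0(r)=r^{-2}Q(\log r)^2$ and $q_0=(a_0-1)/2$. Then $q_0=0$ near the origin, $q_0\asymp r^2$ at infinity, and $q_0^{(j)}=O(r^{2-j})$. Moreover,
$$\partial_r(r^2q_0)\ge-(\delta/2+o(1))\,rq_0 .$$

*The trapped modes.* Let $y_n$ be the positive eigenfunction just obtained, normalized by $\max y_n=y_n(t_n)=1$. Continue it to $\mathbb R$ as a solution of $y''=(\nu_n^2-Q^2)y$.

At the maximum, $Q(t_n)\ge\nu_n$, so $3n-1<t_n<3n+\frac43$. Since $|y_n''|\le4M_n^2$ on $(-\infty,3n+2]$,
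$$y_n\ge\tfrac12\quad\hbox{on}\quad J_n=\{t:|t-t_n|\le1/(2M_n)\}. \tag{16}$$

We next show that, for some $c_0>0$,
$$|y_n|\le Ce^{-c_0M_n}\quad\hbox{on}\quad[3n+\tfrac53,\,3n+5]. \tag{17}$$
On $[3n+\frac43,3n+2]$ the function $y_n$ is convex and decreases to $0$. On the first half of this interval, $\nu_n^2-Q^2\ge c^2M_n^2$. Comparison and convexity give
$$y_n(3n+\tfrac53)\le1/\cosh(cM_n/3),\qquad |y_n'(3n+2)|\le3\,y_n(3n+\tfrac53).$$
On $[3n+2,3n+5]$ put $\omega=Q^2-M_n^2+M_n\ge M_n$ and $E=y_n'^2+\omega y_n^2$. Then
$$E'=2(\nu_n^2-M_n^2+M_n)\,y_ny_n'+\omega'y_n^2\le\big(4\sqrt{M_n}+|\omega'|/\omega\big)E .$$
The function $\omega$ is non-decreasing on $[3n+2,3n+4]$, and $|\omega'|/\omega\le C$ on $[3n+4,3n+5]$. Hence $\int|\omega'|/\omega=O(n)$, and $E$ grows at most by a factor $e^{C\sqrt{M_n}}$. This proves (17). The interval in (17) contains a neighbourhood of $J_{n+1}$ of fixed width.

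With the Legendre polynomials $P_l$ and the polar angle $\vartheta$, put
$$\phi_n=r^{-1/2}y_n(\log r)\,P_{l_n}(\cos\vartheta).$$
Near $r=0$, $y_n(\log r)$ is a multiple of the Bessel function of the first kind of order $\nu_n$. So $\phi_n$ is a smooth real solution of $(\Delta+a_0)\phi_n=0$ on $\mathbb R^3$. By interior elliptic estimates, each derivative of $\phi_n$ is bounded by a power of $M_n$ for $\log r\le3n+\frac92$. On the shell
$$S_{n+1}=\{x:\log r\in J_{n+1}\}$$
these bounds gain the factor $e^{-c_0M_n}$, by (17).

For $P=P_l(\cos\vartheta)$, the function $P^2+(\partial_\vartheta P)^2/(l(l+1))$ has derivative $-2\cot\vartheta\,(\partial_\vartheta P)^2/(l(l+1))$. It is thus smallest at $\vartheta=\pi/2$. Its value there is at least $(l+1)^{-2}$, because $|P_{2j}(0)|=4^{-j}\binom{2j}j$ and $P_l'(0)=lP_{l-1}(0)$. Together with (16), this gives
$$\phi_n^2+|\nabla\phi_n|^2\ge M_n^{-C}\quad\hbox{on } S_n. \tag{18}$$

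*Joining the modes.* Let $\chi_n(\log r)$ be a smooth cut-off passing from $1$ to $0$ in the interior of $S_{n+1}$, with each derivative bounded by a power of $M_n$. For large $n_1$ put
$$\varphi=\sum_{n\ge n_1}A_n\chi_n\phi_n,\qquad A_n=e^{-c_0M_{n-1}/2},\qquad f=(\Delta+a_0)\varphi .$$
The series converges in every Sobolev space. The function $f$ is supported in the interiors of the disjoint shells $S_{n+1}$, $n\ge n_1$.

Call a function on these shells *negligible* if, for some $c>0$, each of its derivatives is $O(e^{-cM_n})$ on $S_{n+1}$. On $S_{n+1}$ the terms of $\varphi$ of index below $n$ vanish, the term of index $n$ is controlled by (17), and the later terms are not cut off. So
$$f/A_{n+1}\qquad\hbox{and}\qquad \varphi/A_{n+1}-\phi_{n+1}$$
are negligible. By (18), if $n_1$ is large we can define a smooth real function $g$ by
$$g=-\frac{f}{2|\nabla\varphi|^2+\varphi^2}$$
on the shells and $g=0$ elsewhere. Then $A_{n+1}g$ is negligible. Hence so are $g\varphi$ and
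$$\Xi=2g\Delta\varphi+4\nabla g\cdot\nabla\varphi+\big(\Delta g+(a_0-1)g\big)\varphi .$$
Enlarging $n_1$, we may assume that $|g\varphi|\le\frac12$.

The function $\phi=\varphi+g\varphi^2$ is non-zero and lies in $H^2$. The definition of $g$ gives $(\Delta+a_0)\phi=\varphi\,\Xi$. So (15) holds with $q=q_0+s$, where
$$s=-\frac{\Xi}{2(1+g\varphi)} .$$
This function is smooth, real, supported in the shells, and negligible. Since $M_n\asymp r^2$ on $S_{n+1}$, it has the stated decay. The inequality for $\partial_r(r^2q)$ follows from that for $q_0$. $\square$

## Appendix.

We prove the two uniqueness results used in Section 4. The first adapts Kato's growth argument [8] to matrix-valued connections; for magnetic operators compare Ikebe and Uchiyama [5]. The second is a standard Carleman estimate.

**Proposition 5.** *Outside a ball, let $\nabla_j=\partial_j+\Omega_j$ with skew-Hermitian $C^1$ matrix functions $\Omega_j$. Let $Q$ be real and radially smooth, with $Q\ge cr$ and $r\partial_rQ\ge\delta Q$, where $c>0$ and $\delta\in(0,1)$. Let $Y$ be a matrix function, and assume*
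$$r^2\Big(|Y|+\sum_{j,l}|[\nabla_j,\nabla_l]|\Big)=o(Q).$$
*If $v\in H^2_{\rm loc}$ solves $\sum_j\nabla_j^2v+r^{-2}Q^2v=Yv$ outside the ball and $Qv/r\in L^2$ there, then $v$ vanishes near infinity.*

*Proof.* Put $t=\log r$ and $w=r^{(d-2)/2}v$. A dot denotes the covariant $t$-derivative, $\nabla_S$ is the covariant gradient on the unit sphere, and norms are those of $L^2(S^{d-1})$. The equation becomes
$$\ddot w-\nabla_S^*\nabla_Sw+Q^2w=\tilde Yw,\qquad \tilde Y=r^2Y+\tfrac14(d-2)^2=o(Q).$$
The commutator of the covariant $t$-derivative with $\nabla_S$ is also multiplication by a function of size $o(Q)$. By hypothesis, $\|Qw\|^2$ is integrable in $t$.

The function $N=\|w\|^2$ satisfies
$$\tfrac12N''=\|\dot w\|^2+\|\nabla_Sw\|^2-(1+o(1))\|Qw\|^2. \tag{19}$$
As $N$ is integrable, $N'$ cannot tend to $+\infty$. Hence $\|\dot w\|^2+\|\nabla_Sw\|^2$ is integrable.

Let $\gamma=\delta/4$. For $\tau\ge0$ put $\eta=\tau e^{\gamma t}$, $z=e^{\eta/\gamma}w$ and
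$$E_\tau=\|\dot z\|^2-\|\nabla_Sz\|^2+\|Qz\|^2+\eta^2\|z\|^2=e^{2\eta/\gamma}\big(E_0+\eta N'+2\eta^2N\big). \tag{20}$$
This function is locally absolutely continuous, since $v\in H^2_{\rm loc}$. The equation for $z$ is
$$\ddot z-\nabla_S^*\nabla_Sz+(Q^2+\eta^2)z=2\eta\dot z+(\gamma\eta+\tilde Y)z .$$
Differentiating (20), we obtain
$$E_\tau'\ge4\eta\|\dot z\|^2-2\gamma\eta\|z\|\|\dot z\|+2\gamma\eta^2\|z\|^2+2\delta\|Qz\|^2-o(1)\|Qz\|\big(\|\dot z\|+\|\nabla_Sz\|\big), \tag{21}$$
where $o(1)$ does not depend on $\tau$. Since $2\eta\|z\|\|\dot z\|\le\eta^2\|z\|^2+\|\dot z\|^2$, it follows that
$$E_\tau'-\gamma E_\tau\ge(4\eta-2\gamma-o(1))\|\dot z\|^2+(\gamma-o(1))\|\nabla_Sz\|^2+(2\delta-\gamma-o(1))\|Qz\|^2 .$$
So there is $t_0\ge0$ such that $E_\tau'\ge\gamma E_\tau$ on $[t_0,\infty)$ for all $\tau\ge1$.

Suppose $N(t_1)>0$ for some $t_1\ge t_0$. By (20) we can fix $\tau\ge1$ with $E_\tau(t_1)>0$. Then $E_\tau>0$ on $[t_1,\infty)$. For this $\tau$ we have $\eta^2=o(Q)$. The function
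$$F=E_0+\tfrac\delta2N'+2\eta^2N$$
is therefore integrable. By (19) and the case $\tau=0$ of (21),
$$F'\ge(\delta-o(1))\big(\|\dot w\|^2+\|\nabla_Sw\|^2+\|Qw\|^2\big).$$
Being integrable and eventually non-decreasing, $F$ is eventually non-positive. But
$$0<e^{-2\eta/\gamma}E_\tau=F+(\eta-\tfrac\delta2)N'.$$
Thus $N'>0$ for all large $t$, which contradicts the integrability of $N$. $\square$

**Proposition 6.** *If $u\in H^1_c$ and $|Du|\le C|u|$, then $u=0$.*

*Proof.* We have $i\alpha_1D=\partial_1+K$, where $K=\sum_{j\ge2}\alpha_1\alpha_j\partial_j$ is symmetric and commutes with $\partial_1$ and $x_1$. For $w=e^{\tau x_1^2/2}u$ it follows that
$$C^2\|w\|^2\ge\|(\partial_1+K-\tau x_1)w\|^2=\|\partial_1w\|^2+\|(K-\tau x_1)w\|^2+\tau\|w\|^2 .$$
Take $\tau>C^2$. $\square$

## References.

[1] Boussaid N, Golénia S, Limiting absorption principle for some long range perturbations of Dirac systems at threshold energies. *Comm. Math. Phys.,* **299** (2010), 677–708.

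[2] Boutet de Monvel A, Kazantseva G, Mantoiu M, Some anisotropic Schrödinger operators without singular spectrum. *Helv. Phys. Acta,* **69** (1996), 13–25.

[3] Erdélyi A, Note on a paper by Titchmarsh. *Quart. J. Math. Oxford (2),* **14** (1963), 147–152.

[4] Georgescu V, Gérard C, Møller JS, Commutators, $C_0$-semigroups and resolvent estimates. *J. Funct. Anal.,* **216** (2004), 303–361.

[5] Ikebe T, Uchiyama J, On the asymptotic behavior of eigenfunctions of second-order elliptic operators. *J. Math. Kyoto Univ.,* **11** (1971), 425–448.

[6] Ito HT, Yamada O, Relativistic Hamiltonians with dilation analytic potentials diverging at infinity. *J. Math. Soc. Japan,* **63** (2011), 1311–1357.

[7] Kalf H, Ōkaji T, Yamada O, Absence of eigenvalues of Dirac operators with potentials diverging at infinity. *Math. Nachr.,* **259** (2003), 19–41.

[8] Kato T, Growth properties of solutions of the reduced wave equation with a variable coefficient. *Comm. Pure Appl. Math.,* **12** (1959), 403–425.

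[9] Mehringer J, Stockmeyer E, Confinement–deconfinement transitions for two-dimensional Dirac particles. *J. Funct. Anal.,* **266** (2014), 2225–2250.

[10] Meshkov VZ, On the possible rate of decay at infinity of solutions of second order partial differential equations. *Math. USSR Sb.,* **72** (1992), 343–361.

[11] Mourre E, Absence of singular continuous spectrum for certain self-adjoint operators. *Comm. Math. Phys.,* **78** (1981), 391–408.

[12] von Neumann J, Wigner E, Über merkwürdige diskrete Eigenwerte. *Phys. Z.,* **30** (1929), 465–467.

[13] Ōkaji T, On the spectrum of Dirac operators. *RIMS Kôkyûroku,* **1607** (2008).

[14] Schmidt KM, Absolutely continuous spectrum of Dirac systems with potentials infinite at infinity. *Math. Proc. Camb. Phil. Soc.,* **122** (1997), 377–384.

[15] Schmidt KM, Yamada O, Spherically symmetric Dirac operators with variable mass and potentials infinite at infinity. *Publ. RIMS, Kyoto Univ.,* **34** (1998), 211–227.

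[16] Titchmarsh EC, On the nature of the spectrum in problems of relativistic quantum mechanics. *Quart. J. Math. Oxford (2),* **12** (1961), 227–240.

[17] Vogelsang V, Absence of embedded eigenvalues of the Dirac equation for long range potentials. *Analysis,* **7** (1987), 259–274.

[18] Yamada O, On the spectrum of Dirac operators with the unbounded potential at infinity. *Hokkaido Math. J.,* **26** (1997), 439–449.
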